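\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{propos}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\X{{\mathcal X}}
\def\W{{\mathcal W}}
\def\OO{{\mathcal O}}
\def\1{{\mathbf 1}}
\def\eps{\varepsilon}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1}\par\nopagebreak}

\title{\sf Necessary and sufficient conditions for a drainage network to scale to the Brownian web}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\paragraph{Abstract}

We study drainage networks on $\Z^2$ whose levels are joined by i.i.d.\ stationary random maps. The dependence within a level is arbitrary, and paths may cross. We give necessary and sufficient conditions for the diffusively rescaled network to converge to the Brownian web. For the nearest open site rule of Gangopadhyay, Roy and Sarkar on any mixing set of open sites, they reduce to a finite third moment of the gaps. For coalescing random walks, and for the crossing network of Coletti and Valle, they reduce to a tail of order $o(r^{-3})$. This closes the gap around the third moment for the former, and proves a sharp form of a conjecture on the latter.

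\section{Introduction and results}

\paragraph{Stationary drainage networks}
Let $h:\Z\to\Z$ be a random map whose displacements $f(x)=h(x)-x$, $x\in\Z$, form a stationary sequence. Let $(h_t)_{t\in\Z}$ be independent copies of $h$, and join each $(x,t-1)\in\Z^2$ to $(h_t(x),t)$. Write
\[
\Phi_{s,t}=h_t\circ\dots\circ h_{s+1},\qquad \Phi_t=\Phi_{0,t},\qquad D_t(x)=\Phi_t(x)-x .
\]
The path from $(x,s)$ is the linear interpolation of $\Phi_{s,t}(x)$, $t\ge s$. It is a random walk with steps distributed as $f(0)$. Three examples will be followed through the paper.

\begin{enumerate}
\item {\em The nearest site network.} Let $\OO$ be a nonempty stationary random subset of $\Z$ with $\P(\OO=\Z)<1$. Its points are called open, and the distances between consecutive open sites are called gaps. Let $h(x)$ be the open site nearest to $x$, ties being broken by independent fair coins. For Bernoulli $\OO$ this is the model of Gangopadhyay, Roy and Sarkar \cite{grs}.
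\item {\em The Coletti--Valle network} \cite{cv}. Here $\OO$ is Bernoulli with parameter $p\in(0,1)$, and $(\zeta(x))_{x\in\Z}$ are i.i.d.\ positive integers independent of $\OO$. The image $h(x)$ is the $\zeta(x)$-th nearest open site to $x$, again with fair coins for ties.
\item {\em Coalescing random walks.} The $f(x)$ are i.i.d., and the support of $f(1)-f(0)$ generates $\Z$.
\end{enumerate}

\paragraph{Main result}
Let $\Pi$ be the space of continuous paths in the compactified plane \cite{finr,sss}. A path $\pi$ has a starting time $s_\pi\in[-\infty,\infty]$, and the metric is
\[
d(\pi,\pi')=|\tanh s_\pi-\tanh s_{\pi'}|\vee\sup_{t\ge s_\pi\wedge s_{\pi'}}
\frac{|\tanh\pi(t\vee s_\pi)-\tanh\pi'(t\vee s_{\pi'})|}{1+|t|}.
\]
Let ${\mathcal H}$ be the space of compact subsets of $\Pi$ with the Hausdorff metric $d_{\mathcal H}$. We use the following characterization from \cite[Theorem 2.1]{finr}. For $\sigma>0$, the Brownian web $\W_\sigma$ is the ${\mathcal H}$-valued random variable, unique in law, with these three properties. Each deterministic point of $\R^2$ is a.s.\ the start of exactly one path. The paths from finitely many deterministic points are coalescing Brownian motions with variance $\sigma^2$ per unit time. The paths from a deterministic countable dense set are a.s.\ dense in $\W_\sigma$.

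Let $\X_\delta$ be the closure in $\Pi$ of the set of all paths of the network, rescaled by $(x,t)\mapsto(\delta x,\delta^2t)$. The notation $\X_\delta\Rightarrow\W$ means that $\X_\delta$ is a.s.\ compact and converges in distribution to $\W$ in ${\mathcal H}$ as $\delta\to0$. Put
\[
b(z)=\E|f(z)-f(0)|,\qquad J(r)=\P\Big(\max_{0\le x\le r}|f(x)|>r\Big),
\]
and consider the following conditions.
\begin{itemize}
\item[$(V)$] $\E f(0)=0$ and $\E f(0)^2=\sigma^2$.
\item[$(J)$] $r^2J(r)\to0$ as $r\to\infty$.
\item[$(M)$] For each $z$ there is a $t$ with $\P(\Phi_t(z)=\Phi_t(0))>0$.
\item[$(T)$] $b(z)>0$ for $z\ne0$, and $\displaystyle\lim_{\eps\to0}\,\sup_{n\ge1}\frac1n\sum_{z=1}^n\frac{\1\{b(z)<\eps\}}{b(z)}=0$.
\item[$(E)$] For each $m\ge1$, the average $\bar D_m=\lim_n\frac1n\sum_{x=1}^nD_m(x)$ vanishes a.s.
\end{itemize}
A distance $z$ with $b(z)$ small is a trap: two paths at that distance move in parallel for a long time. Condition $(T)$ limits the total weight of the traps. Condition $(E)$ excludes a noise common to all paths.

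\begin{thm}\label{main}
Let $h$ be any random map of $\Z$ with stationary displacements, and let $\sigma\in(0,\infty)$. The following are equivalent.
\begin{itemize}
\item[(i)] $\X_\delta\Rightarrow\W_\sigma$.
\item[(ii)] $(J)$ holds, and the two paths from $(0,0)$ and $(N,0)$, rescaled with $\delta=1/N$, converge in distribution as the integer $N\to\infty$ to coalescing Brownian motions with variance $\sigma^2$ per unit time.
\item[(iii)] $(V)$, $(J)$, $(M)$, $(T)$ and $(E)$ hold.
\end{itemize}
\end{thm}

None of the five conditions follows from the other four (Remark~\ref{indep}). Without $(E)$ there is still a limit.

\begin{thm}\label{shear}
Assume $(V)$, $(J)$, $(M)$ and $(T)$, and let $\gamma=\sup_m\E\bar D_m^2/m$. Then $\gamma<\sigma^2$ and
\[
\X_\delta\Rightarrow\W_{\sigma,\gamma}:=\big\{\pi+B_0:\ \pi\in\W_{\sqrt{\sigma^2-\gamma}}\big\},
\]
where $B_0$ is an independent two-sided Brownian motion with variance $\gamma$ per unit time.
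\end{thm}

In the three examples the criterion takes a simple form.

\begin{corol}\label{nearest}
Consider the nearest site network, and let $\sigma^2=\E\,{\rm dist}(0,\OO)^2$. This is finite if and only if the gap has a finite third moment under the Palm measure.
\begin{itemize}
\item[(a)] Suppose that $\OO$ is mixing, or that it is weakly mixing and has even gaps with positive probability. Then $\X_\delta$ converges to a Brownian web if and only if $\sigma<\infty$, and the limit is $\W_\sigma$.
\item[(b)] If $\sigma<\infty$ and $\OO$ has even gaps with positive probability, then $\X_\delta\Rightarrow\W_{\sigma,\gamma}$. No ergodicity is required.
\item[(c)] There is a weakly mixing $\OO$, with all gaps equal to $1$ or $3$, for which $\X_\delta$ converges to no Brownian web.
\end{itemize}
\end{corol}

\begin{corol}\label{crossing}
(a) The Coletti--Valle network converges to a Brownian web if and only if $r^3\,\P(\zeta(0)>r)\to0$.

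(b) Coalescing random walks converge to a Brownian web if and only if $r^3\,\P(|f(0)|>r)\to0$ and $\E f(0)=0$.

In particular, a finite third moment is enough for the tail condition in both cases.
\end{corol}

Convergence of the nearest site network with Bernoulli $\OO$ is the theorem of Coletti, Fontes and Dias \cite{cfd}. Their proof uses the product structure of the levels through an FKG argument. Roy, Saha and Sarkar \cite{rss} added joint convergence with the dual network. Coletti and Valle \cite{cv} proved convergence of their network for bounded $\zeta$, and conjectured, in the remark after their main theorem, that a finite fifth moment of $\zeta$ suffices. Corollary~\ref{crossing}(a) proves this and finds the exact threshold. For coalescing random walks, Newman, Ravishankar and Sun \cite{nrs} needed five moments. Belhaouari, Mountford, Sun and Valle \cite{bmsv} showed that $3+\eps$ moments suffice and that, because of large jumps, all moments of order less than $3$ are necessary. Corollary~\ref{crossing}(b) decides the remaining cases.

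Sufficient conditions are also known for compositions of order-preserving maps with localized covariance. Norris and Turner \cite{nt} proved convergence to the coalescing Brownian flow, and Chen, Li, Procaccia and Zong \cite{clpz} recently obtained convergence in ${\mathcal H}$ under further hypotheses. There the law of the maps varies with the scale, as it does in the Brownian net limit of Ravishankar and Saha \cite{rs}. Such models are outside our setting, and so are those with dependent levels, such as the perturbed lattice of \cite{rss2}.

Several of our tools have earlier sources. The distance between two paths is treated as a martingale in \cite{grs,cfd}. Coalescence times are used to bound the density of paths in \cite{nrs}. Thinning paths over a sequence of time scales is the idea of \cite{bmsv}, and coalescing Brownian motions are identified by their brackets in \cite{nt}. Three further arguments let us dispense with independence and order within a level. They are a spectral computation of the covariance of two paths (Proposition~\ref{cov}), a chaining argument that allows large jumps to come in clusters (Proposition~\ref{modulus}), and a lower bound on the time spent in traps (Subsection~\ref{ssec:nec}).

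\section{Proof of Theorems~\ref{main} and~\ref{shear}}

We first estimate the coalescence time and the covariance of two paths. These estimates serve both directions of Theorem~\ref{main}. Theorem~\ref{shear}, which contains (iii)$\Rightarrow$(i), is proved in Subsections~\ref{ssec:fdd} and~\ref{ssec:all}. The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are proved in Subsection~\ref{ssec:nec}, and the corollaries in Subsection~\ref{ssec:ex}. We assume $(V)$ up to the end of Subsection~\ref{ssec:all}. Constants $C$ may depend on the law of $h$ and change from line to line.

\paragraph{The distance between two paths}
The process $Z_t=\Phi_t(x)-\Phi_t(0)$ is a Markov chain started at $x$, whose law we denote by $\P_x$. Its step from $y$ is distributed as $\xi_y=f(y)-f(0)$. It is a martingale, absorbed at $\tau=\inf\{t:Z_t=0\}$. Define $c(y)=\E f(0)f(y)$ and
\[
G^x_t(y)=\sum_{s=0}^{t-1}\P_x(Z_s=y),\quad b_m(y)=\E_y|Z_m-y|,\quad k_m(y,z)=\E_y|Z_m-z|-|y-z| .
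\]
We regard $G^x_t$ as a measure on $\Z$. Since $\E\xi_y^2=2\sigma^2-2c(y)$,
\begin{equation}\label{var}
\E_x(Z_t-x)^2=2\sum_{y\ne0}G^x_t(y)\,(\sigma^2-c(y)).
\end{equation}
Both $b_m$ and $k_m$ are nondecreasing in $m$, and $b_1=b$. The function $b_m(y)=\E|D_m(y)-D_m(0)|$ is even, and by stationarity and the triangle inequality
\begin{gather}
b_m(y-z)\le b_m(y)+b_m(z),\qquad b_m(y)\le2\sigma\sqrt m,\label{tri}\\
(b_m(y)-2|y-z|)_+\le k_m(y,z)\le b_m(y).\label{kb}
\end{gather}
The Markov property gives $\E_xk_m(Z_s,z)=k_{s+m}(x,z)-k_s(x,z)$. Summing over $s<t$ yields a discrete Tanaka formula and its $m$-step version:
\begin{equation}\label{tanaka}
\sum_yG^x_t(y)k_1(y,z)=k_t(x,z),\qquad \sum_yG^x_t(y)k_m(y,z)\le m\,b_{t+m}(x).
\end{equation}
Keeping only the term $y=z$ in the first sum, we get
\begin{equation}\label{green}
b(z)\,G^x_t(z)\le b_t(x)\le2\sigma\sqrt t .
\end{equation}
As $\xi_y$ is centered and $|\xi_y|\le|f(0)|+|f(y)|$,
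\[
k_1(y,z)\le2\,\E(|\xi_y|-|y-z|)_+\le\kappa(y-z),\qquad \kappa(u):=4\,\E(|f(0)|-|u|/2)_+ .
\]
By $(V)$, $\kappa$ is summable, and it is nonincreasing in $|u|$. Hence $\bar\kappa(K):=K\kappa(K)+\sum_{u>K}\kappa(u)\to0$ as $K\to\infty$. Summation by parts shows that, for weights $w\ge0$,
\begin{equation}\label{abel}
\sum_{0<|u|\le n}w(u)\le An\ \text{ for all }n\ge1\quad\Longrightarrow\quad\sum_{|u|>K}w(u)\kappa(u)\le A\,\bar\kappa(K).
\end{equation}

\paragraph{Coalescence times and the density of paths}
We shall work under the occupation bound
\begin{equation}\label{occ}
G^x_t(\{0<|y|\le n\})\le Cn\,b_{2t}(x)\qquad\text{for all $x$ and all integers }1\le n\le\sqrt t .
\end{equation}
It follows from $(T)$ by \eqref{green}, because $(T)$ implies $\sum_{z=1}^n1/b(z)\le Cn$. In Subsection~\ref{ssec:nec} it will be derived from (ii).

\begin{propos}\label{tail}
Assume $(V)$, $(M)$ and \eqref{occ}. There are finite $\Lambda$ and $C$ such that, for all $x$ and $t\ge1$,
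\[
\E_x|Z_t|\le\Lambda|x|,\qquad\P_x(\tau>t)\le\frac{C|x|}{\sqrt t},\qquad\P(x\in\Phi_t(\Z))\le\frac C{\sqrt t}.
\]
\end{propos}

\pf{Proof}
Let $\Lambda_t=\E_1|Z_t|$. It is nondecreasing, $1\le\Lambda_t\le1+2\sigma\sqrt t$, and $b_{2t}(1)\le2\Lambda_{2t}$. By Markov's inequality, $G^1_t(\{|y|>\sqrt t\})\le\sqrt t\,\Lambda_t$. With \eqref{occ} this gives
\begin{equation}\label{occ1}
G^1_t(\{0<|y|\le n\})\le C(n\wedge\sqrt t)\,\Lambda_{2t}\qquad\text{for all }n\ge1 .
\end{equation}
By $(M)$ every $y\ne0$ is transient, so $G^1_\infty(y)<\infty$. Since $k_1(0,0)=0$, \eqref{tanaka} and \eqref{abel} give
\[
\Lambda_t\le1+\kappa(0)\sum_{0<|y|\le K}G^1_\infty(y)+C\bar\kappa(K)\Lambda_{2t}.
\]
For a large fixed $K$ this reads $\Lambda_t\le C'+\Lambda_{2t}/4$. Iterating, and using $4^{-j}\Lambda_{2^jt}\to0$, we get $\Lambda:=\sup_t\Lambda_t<\infty$. Then \eqref{occ1} yields $t\,\P_1(\tau>t)\le G^1_t(\Z\setminus\{0\})\le C\sqrt t$. The first two bounds for general $x$ follow by writing $\Phi_t(x)-\Phi_t(0)$ as a sum of $|x|$ differences of neighbouring paths.

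By stationarity, the set $\Phi_t^{-1}(0)$ has mean cardinality $1$. So if it is nonempty, it a.s.\ has a largest element. Therefore
\begin{align*}
\P(0\in\Phi_t(\Z))&\le\sum_y\P(\Phi_t(y)=0\ne\Phi_t(y+1))\\
&=\sum_y\P(\Phi_t(0)=-y\ne\Phi_t(1))=\P_1(\tau>t).\quad\square
\end{align*}

\paragraph{The covariance of two paths before they meet}
Let $N\to\infty$ along a sequence, let $x_N=O(N)$ and $t_N=O(N^2)$, and define the measures
\begin{equation}\label{nu}
\nu_N(y)=N^{-2}\,G^{x_N}_{t_N}(y)\,\1\{y\ne0\}.
\end{equation}
We write $\nu_N(g)=\sum_y\nu_N(y)g(y)$. After passing to a subsequence, the following limits exist:
\[
\ell=\lim_N\nu_N(\Z),\qquad\theta_j=\lim_N\nu_N(\{b<1/j\}),\qquad\theta=\lim_{j\to\infty}\theta_j\in[0,\ell].
\]
Thus $\ell$ is the mean rescaled time that the two paths spend apart, and $\theta$ is the part of it spent in traps. Recall that $\gamma=\sup_m\E\bar D_m^2/m$.

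\begin{propos}\label{cov}
Assume $(V)$ and $\P_1(\tau<\infty)=1$. Along any such subsequence,
\[
\nu_N(c)\to\gamma\,(\ell-\theta)+\sigma^2\theta .
\]
\end{propos}

For the proof, let $A_m(y)=\E[D_m(0)D_m(y)]/m$. This is a covariance function, so $A_m(y)=\int e^{i\lambda y}\mu_m(d\lambda)$ for a measure $\mu_m$ of mass $\sigma^2$ on $\R/2\pi\Z$.

\begin{lemma}\label{atoms}
Under the same hypotheses, as $m\to\infty$, $\mu_m(\{0\})\to\gamma$ and $\mu_m(\{\lambda\})\to0$ for each $\lambda\ne0$.
\end{lemma}

\pf{Proof}
The second claim holds because, by \eqref{var},
\[
\int|1-e^{i\lambda}|^2\mu_m(d\lambda)=\frac{\E_1(Z_m-1)^2}m\le\frac{4\sigma^2\,\E_1(\tau\wedge m)}m\to0 .
\]
By the mean ergodic theorem, $\mu_m(\{0\})=\E\bar D_m^2/m$. Put $D'_n(x)=\Phi_{m,m+n}(x)-x$, and let $\bar D'_n$ be its spatial average. Since the steps are centered,
\begin{align*}
\E[D_{m+n}(x)\mid h_1,\dots,h_m]&=D_m(x),\\
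\E[D_{m+n}(x)\mid h_{m+1},\dots,h_{m+n}]&=\sum_y\P(D_m(0)=y)\,D'_n(x+y).
\end{align*}
Averaging over $x$ in $L^2$, we see that the two conditional expectations of $\bar D_{m+n}$ are $\bar D_m$ and $\bar D'_n$. These are independent and centered, so Bessel's inequality gives $\E\bar D_{m+n}^2\ge\E\bar D_m^2+\E\bar D_n^2$. Fekete's lemma now gives the first claim. $\square$

\pf{Proof of Proposition~\ref{cov}}
We may pass to further subsequences, so suppose that $\nu_N(c)$ converges. Orthogonality of martingale increments gives $A_m(y)=m^{-1}\sum_{i<m}\E_yc(Z_i)$. The sums $\sum_{s<t_N\wedge\tau}c(Z_s)$ and $\sum_{s<t_N\wedge\tau}c(Z_{s+i})$ differ in at most $2i$ terms. By the Markov property,
\begin{equation}\label{inv}
|\nu_N(c)-\nu_N(A_m)|\le2\sigma^2m/N^2 .
\end{equation}

Fix $j$, and let $g_N$ be the restriction of $\nu_N$ to $\{y:\ b(y)\ge1/j,\ |y|\le jN\}$. Markov's inequality gives $\nu_N(\{|y|>jN\})\le C/j$, with $C$ independent of $j$ and $N$. For fixed $m$, the variables $(D_m(y)-D_m(0))^2$, $y\in\Z$, are uniformly integrable, and each is nonzero with probability at most $m\,b(y)$. Hence $A_m(y)\to\sigma^2$ uniformly as $b(y)\to0$. Split $\{b<1/j\}$ at the level $1/j'$ and let $j'\to\infty$. Using $|A_m|\le\sigma^2$ and \eqref{inv}, we obtain for every $m$
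\begin{equation}\label{split}
\limsup_N|\nu_N(c)-g_N(A_m)-\sigma^2\theta|\le\sigma^2(\theta_j-\theta)+C/j .
\end{equation}

Let $S$ be the countable set consisting of $0$ and the atoms of all the $\mu_m$. We may assume that $\hat g(\lambda)=\lim_N\sum_yg_N(y)e^{i\lambda y}$ exists for all $\lambda\in S$. By \eqref{green}, $g_N(y)\le Cj/N$, and $g_N$ is supported in $[-jN,jN]$. This has two consequences. First, by Wiener's lemma the continuous part of $\mu_m$ contributes nothing in the limit, so
\[
\lim_Ng_N(A_m)=\sum_{\lambda\in S}\mu_m(\{\lambda\})\,\hat g(\lambda).
\]
Second, distinct characters are asymptotically orthogonal on $[-jN,jN]$, so Bessel's inequality gives $\sum_{\lambda\in S}|\hat g(\lambda)|^2<\infty$. In particular, only finitely many $|\hat g(\lambda)|$ exceed any given positive number. Since $\mu_m$ has mass $\sigma^2$, Lemma~\ref{atoms} gives $\lim_m\lim_Ng_N(A_m)=\gamma\hat g(0)$. Finally, $|\hat g(0)-(\ell-\theta_j)|\le C/j$. Let $m\to\infty$ and then $j\to\infty$ in \eqref{split}. $\square$

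\subsection{Weak convergence of finitely many paths}\label{ssec:fdd}

In this subsection and the next we assume the hypotheses of Theorem~\ref{shear}, and write $N=1/\delta$. Propositions~\ref{tail} and~\ref{cov} apply. By \eqref{green} and Markov's inequality, for any $R\ge1$,
\[
\nu_N(\{b<\eps\})\le\frac CN\sum_{0<|y|\le RN}\frac{\1\{b(y)<\eps\}}{b(y)}+\frac CR .
\]
So $(T)$ forces $\theta=0$. Since $x_N$ and $t_N$ were arbitrary, for every $R$
\begin{equation}\label{orth}
\lim_{N\to\infty}\ \sup_{|x|\le RN,\ t\le RN^2}\ N^{-2}\Big|\E_x\sum_{s<t\wedge\tau}(c(Z_s)-\gamma)\Big|=0 .
\end{equation}

We have $\gamma\le\sigma^2$ by Lemma~\ref{atoms}. Suppose that $\gamma=\sigma^2$, and take $N$ an integer and $t=N^2$. Then \eqref{var} and \eqref{orth} give $\E_N(Z_t-N)^2=o(N^2)$. By Doob's inequality, $G^N_t([1,2N])\sim N^2$. But \eqref{green} and $(T)$ give $G^N_t([1,2N])\le CNb_t(N)=o(N^2)$. Hence $\gamma<\sigma^2$.

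Adding a fixed continuous function to all paths is a homeomorphism of $\Pi$. By conditioning on $B_0$, we see that $\W_{\sigma,\gamma}$ is compact and a.s.\ has exactly one path from a given point. We also see that the paths from a given countable dense set are a.s.\ dense in it.

\begin{propos}\label{fdd}
Let $(x_1,s_1),\dots,(x_n,s_n)\in\R^2$. The rescaled paths from the points $(\lfloor x_iN\rfloor,\lfloor s_iN^2\rfloor)$ converge jointly in distribution to the paths of $\W_{\sigma,\gamma}$ from the points $(x_i,s_i)$.
\end{propos}

\pf{Proof}
Call the unscaled paths $X^1,\dots,X^n$, and extend each as a constant before its starting time. By Donsker's theorem the rescaled family is tight. Let $(B^1,\dots,B^n)$ be a subsequential limit, and realize the convergence almost surely. The squares of the rescaled positions at a fixed time are uniformly integrable. Thus the $B^i$ are martingales in their joint filtration, and each is a Brownian motion with variance $\sigma^2$ per unit time after $s_i$.

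Fix $i\ne j$ and let $s_{ij}=s_i\vee s_j$. Let $T_{ij}\le\infty$ be the first time from $s_{ij}$ on at which $B^i=B^j$, and let $\tau_{ij}$ be the coalescence time of $X^i$ and $X^j$. Clearly $\liminf\tau_{ij}/N^2\ge T_{ij}$. Once the two walks are within distance $\eta N$, Proposition~\ref{tail} shows that they coalesce within time $\eta N^2$ with probability at least $1-C\sqrt\eta$. Hence $\tau_{ij}/N^2\to T_{ij}$ in probability.

After both walks have started, the compensator of $X^iX^j$ has increments $c(X^i-X^j)$, and $c(0)=\sigma^2$. Apply \eqref{orth} and the Markov property at a fixed rescaled time, when $X^i-X^j$ is of order $N$ in probability. It follows that, for rescaled times $t<t'$, the conditional mean increment over $[t,t']$ of
\[
N^{-2}(X^iX^j)(N^2t)-\gamma(t-s_{ij})_+-(\sigma^2-\gamma)(t-\tau_{ij}/N^2)_+
\]
tends to $0$ in $L^1$. Passing to the limit by uniform integrability,
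\[
\langle B^i,B^j\rangle_t=\gamma(t-s_{ij})_++(\sigma^2-\gamma)(t-T_{ij})_+ .
\]
So $B^i=B^j$ after $T_{ij}$. By L\'evy's theorem, between consecutive starting or meeting times, the distinct paths that have started move as a Brownian motion with variances $\sigma^2$ and covariances $\gamma$. This determines the law, and the paths of $\W_{\sigma,\gamma}$ have the same description. $\square$

\subsection{Convergence of the whole network}\label{ssec:all}

By Borel--Cantelli, a.s.\ $h_t(x)/x\to1$ as $|x|\to\infty$, for all $t$. Along a sequence of paths, therefore, the position at one integer time tends to $\pm\infty$ exactly when the position at the next one does. A diagonal extraction now shows that $\X_\delta$ is a.s.\ compact.

Put $\varrho(x,y)=|\tanh(x/N)-\tanh(y/N)|$. Then
\begin{equation}\label{rho}
\varrho(x,y)\le\frac{|x-y|}N\wedge\frac{4|x-y|}{N+|x|}.
\end{equation}
The second bound is trivial if $|x-y|\ge(N+|x|)/2$. Otherwise it follows from $\tanh'(u)\le2/(1+|u|)$.

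\begin{propos}\label{modulus}
For all $T\ge1$ and $\eps\in(0,1)$,
\[
\lim_{a\to0}\limsup_{N\to\infty}\P\Big(\sup_{x\in\Z}\ \max_{|s|\le TN^2}\ \max_{s\le t\le s+aN^2}\varrho(x,\Phi_{s,t}(x))>\eps\Big)=0 .
\]
\end{propos}

We first use this to finish the proof of Theorem~\ref{shear}.

\pf{Proof of Theorem~\ref{shear}}
Let $Q_n=(2^{-n}\Z\cap[-n,n])^2$. Let $\X_\delta^n\subset\X_\delta$ consist of the rescaled paths from $(\lfloor xN\rfloor,\lfloor rN^2\rfloor)$ with $(x,r)\in Q_n$, which we call grid paths. By Proposition~\ref{fdd}, $\X^n_\delta$ converges in distribution to the set of paths of $\W_{\sigma,\gamma}$ from $Q_n$. This set converges to $\W_{\sigma,\gamma}$ as $n\to\infty$. By the usual approximation theorem \cite[Theorem 3.2]{bil}, it suffices to show that for each $\eps\in(0,1)$ and all large $n$,
\begin{equation}\label{approx}
\limsup_{\delta\to0}\P\big(d_{\mathcal H}(\X_\delta,\X^n_\delta)>3\eps\big)\le2\eps .
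\end{equation}

Choose an integer $T$ with $1-\tanh T\le\eps$ and $2/(1+T)\le\eps$. By Proposition~\ref{modulus}, there is a dyadic $a\le\eps/4$ such that the following has probability at least $1-\eps$ for large $N$. Every rescaled path $\pi$ with $|s_\pi|\le T+1$ satisfies
\begin{equation}\label{start}
|\tanh\pi(t)-\tanh\pi(s_\pi)|\le\eps\qquad\text{for }s_\pi\le t\le s_\pi+3a .
\end{equation}
For $r\in a\Z\cap[-T-1,T+1]$, let $r_N=\lfloor rN^2\rfloor$ and $S_r=\Phi_{r_N-\lfloor aN^2\rfloor,\,r_N}(\Z)$. This set is independent of the maps after time $r_N$. By Proposition~\ref{tail}, it contains a given site with probability at most $C/(N\sqrt a)$.

Take an integer $R$ and a number $\eta$ of the form $2^{-i}$. If $|y|\le RN$, some grid path starts at time $r_N$ within distance $\eta N+1$ of $y$, provided that $n\ge i\vee R\vee(T+1)$. By Doob's inequality and Proposition~\ref{tail}, the path from $(y,r_N)$ ever gets farther than $\eps N$ from it with probability at most $\Lambda(\eta+1/N)/\eps$. If $|y|\ge\lfloor RN\rfloor$, the path from $(y,r_N)$ moves by more than $|y|/2$ within time $(2T+2)N^2$ with probability at most $CTN^2/y^2$.

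The probability that one of these events occurs, for some $r$ and some $y\in S_r\cup\{\lfloor\pm RN\rfloor\}$, is thus at most $C(T,a)(R\eta/\eps+1/R)$ for large $N$. Choose $R$ large, with $1-\tanh(R/3)\le\eps$, and then $\eta$ small, so that this is at most $\eps$. Outside this event, every path from $S_r\times\{r_N\}$ stays within $\varrho$-distance $\eps$ of a grid path started at time $r_N$, up to time $TN^2$. For $|y|>RN$ that grid path is the one from $\lfloor\pm RN\rfloor$.

Now let $\pi$ be any rescaled path of the network. If $s_\pi\in[-T-1,T]$, pick $r$ with $2a\le r-s_\pi\le3a$. Then $\pi$ passes through $S_r$, and by \eqref{start} it is within $d$-distance $3\eps$ of the corresponding grid path. If $s_\pi<-T-1$, the same conclusion holds with $r=-T$, by the choice of $T$. If $s_\pi>T$, any grid path with $r=T+1$ will do. This proves \eqref{approx}. $\square$

\pf{Proof of Proposition~\ref{modulus}}
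The variables $\Delta_t=\sup_x\varrho(x,h_t(x))$ are i.i.d. For $0<u\le1$, the set $\{x:2^jN\le N+|x|<2^{j+1}N\}$ is covered by at most $10/u$ intervals of length $2^juN/4$. So \eqref{rho} and $(J)$ give
\begin{equation}\label{delta}
\P(\Delta_t>u)\le\frac{10}u\sum_{j\ge0}J(2^juN/4)\le\frac C{u^3N^2}.
\end{equation}
For fixed $u$, the middle expression is $o(N^{-2})$.

Let $a<1$ and $I=\Z\cap[-TN^2,(T+8)N^2]$. For the integers $k\ge0$ with $2^k\le aN^2$, put $u_k=2^k/N^2$ and $v_k=u_k^{1/16}$. Consider the following three events, where constants may depend on $T$.

\medskip
\noindent{\bf a)} $\Delta_t\le\eps/4$ for all $t\in I$. This has probability $1-o(1)$.

\medskip
\noindent{\bf b)} For no $k$ are there distinct $t,t'\in I$ with $|t-t'|\le2^{k+2}$ and $\Delta_t\wedge\Delta_{t'}>v_k$. By \eqref{delta}, this fails with probability at most
\[
C\sum_kN^22^k(v_k^{-3}N^{-2})^2=C\sum_ku_k^{5/8}\le Ca^{5/8}.
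\]

\noindent{\bf c)} Say that a path makes its first $v$-move when its $\varrho$-distance from its starting position first exceeds $v$. Define the second $v$-move in the same way, starting from the position then reached. The event is that, for all $k$, all $r\in I\cap2^k\Z$ and all $y\in\Phi_{r-2^k,r}(\Z)$, the path from $(y,r)$ makes at most one $v_k$-move within time $2^{k+2}$. We apply Kolmogorov's inequality to each of the two moves, as in the Hoffmann-J{\o}rgensen inequality. With \eqref{rho} and Proposition~\ref{tail}, the probability of failure is at most
\[
C\sum_k\frac1{u_k}\sum_y2^{-k/2}\,\frac{2^k}{v_k^2(N+|y|)^2}\,\frac{2^k}{v_k^2N^2}\le C\sum_k\frac{u_k^{1/2}}{v_k^4}\le Ca^{1/4}.
\]

Suppose that all three events occur, and take a path from $(x,s)$ with $|s|\le TN^2$. Let $s_k=2^k(\lceil s/2^k\rceil+1)$, so that $s_0=s+1$ and $s+2^k\le s_k<s+2^{k+1}$. The intervals $[s_k,s_{k+1}]$ with $2^k\le aN^2$ cover $[s+1,s+aN^2]$. At time $s_k$ the path lies in $\Phi_{s_k-2^k,s_k}(\Z)$. By c), its $\varrho$-displacement during $[s_k,s_{k+1}]$ is at most $2v_k+M_k$, where $M_k=\max\{\Delta_t:s_k<t\le s_{k+1}\}$.

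Call $k$ large if $M_k>v_k$. If $k<k'$ are consecutive large indices, then $M_k$ and $M_{k'}$ are attained at distinct times in $(s,s+2^{k'+2}]$. By b), $M_k\le v_{k'}$. The last large index contributes at most $\eps/4$, by a). Hence $\sum_kM_k\le2\sum_kv_k+\eps/4$. Including the first step, the total displacement is at most $\eps/2+4\sum_kv_k\le\eps/2+Ca^{1/16}$, which is less than $\eps$ for small $a$. $\square$

\subsection{Necessity of the conditions}\label{ssec:nec}

Assume (i). Realize the convergence along $\delta=1/N$ almost surely. The rescaled paths from $(0,0)$ and $(N,0)$ then stay in a compact subset of $\Pi$. Their limit points are paths of $\W_\sigma$ from $(0,0)$ and $(1,0)$, and those are unique. So the pair converges.

Next, let $N\to\infty$ along any real sequence. By tightness, there is a compact subset of $\Pi$ that contains $\X_{1/N}$ with probability as close to $1$ as we wish, uniformly in $N$. For large $N$, such a set contains no path that starts in $[0,1]^2$ and moves by more than $1$ in its first $N^{-2}$ units of time. Hence $(1-J(N))^{\lfloor N^2\rfloor}\to1$, which is $(J)$. This proves (ii).

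\medskip

From now on assume (ii), and let $N$ be an integer. Convergence of the path from the origin shows that $D_n(0)/\sqrt n$ tends to the centered normal law with variance $\sigma^2$. By the converse to the central limit theorem, $(V)$ holds.

Under $\P_N$ the rescaled chain $Z$ converges to a Brownian motion $Y$ with variance $2\sigma^2$ per unit time, started at $1$ and absorbed at $0$ at a time $T_0$. The variables $(Z_{N^2}/N)^2$ are uniformly integrable, because this is so for each of the two walks. In particular $b_{N^2}(N)/N\to\E|Y_1-1|>0$.

If $b(u)=0$ for some $u\ne0$, then by \eqref{tri} all multiples of $u$ would be absorbing, contrary to this limit. So $b>0$ off the origin, and there is an $\alpha>0$ with
\begin{equation}\label{move}
b_{u^2}(u)\ge\alpha|u|\qquad\text{for all }u\in\Z .
\end{equation}

\begin{lemma}\label{allbutone}
Let $I\subset\Z$ have diameter at most $n$, where $1\le n\le\sqrt t$ is an integer. There is a set $I'\subset I$ with at most one point, which contains $0$ if $I$ does, such that
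\[
G^x_t(I\setminus I')\le Cn\,b_{2t}(x)\qquad\text{for all }x .
\]
In particular \eqref{occ} holds.
\end{lemma}

\pf{Proof}
Let $m=n^2$, $r=\alpha n/4$ and $I_1=\{y\in I:b_m(y)<r\}$. If $0\in I$, then $0\in I_1$. For $y,y'\in I_1$, \eqref{move} and \eqref{tri} give $\alpha|y-y'|\le b_m(y-y')<2r$. So $I_1$ has diameter at most $\lfloor n/2\rfloor$.

Split $I\setminus I_1$ into at most $16/\alpha+1$ pieces of diameter at most $r/4$. If $y$ and $z$ lie in the same piece, then $k_m(y,z)\ge r/2$ by \eqref{kb}. By \eqref{tanaka}, each piece has $G^x_t$-measure at most $2m\,b_{2t}(x)/r$. Thus $G^x_t(I\setminus I_1)\le Cn\,b_{2t}(x)$. Repeat with $I_1$ and $\lfloor n/2\rfloor$ until at most one point is left, and sum the geometric series. To get \eqref{occ}, take $I=[0,n]$ and $I=[-n,0]$. $\square$

\medskip

In the rest of this subsection $t=N^2$, $G=G^N_t$, and $\nu_N$ is given by \eqref{nu} with $x_N=N$ and $t_N=N^2$.

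\pf{Verification of $(M)$}
By \eqref{occ}, $\nu_N(\{|y|\le\eta N\})\le C\eta$ for $0<\eta<1$. Also $\nu_N(\{|y|>\eta N\})\to\int_0^1\P(Y_s>\eta)\,ds$. Hence
\begin{equation}\label{ell}
\nu_N(\Z)=N^{-2}\,\E_N(\tau\wedge N^2)\to\ell:=\E(T_0\wedge1)\in(0,1).
\end{equation}
Since $\ell<1$, the state $0$ is accessible from every large $N$. It is accessible from $-N$ too, because by stationarity $Z$ under $\P_{-N}$ has the law of $-Z$ under $\P_N$. So the states from which $0$ is not accessible form a finite set, which the chain cannot leave. If this set had a largest element $z$, then $\xi_z\le0$ a.s. As $\E\xi_z=0$, this would give $b(z)=0$, which is impossible. So $(M)$ holds, and Proposition~\ref{tail} applies.

\pf{Verification of $(E)$}
By \eqref{var},
\[
2\sigma^2\nu_N(\Z)-2\nu_N(c)=N^{-2}\,\E_N(Z_t-N)^2\to\E(Y_1-1)^2=2\sigma^2\ell .
\]
With \eqref{ell}, this gives $\nu_N(c)\to0$. By Proposition~\ref{cov}, $\gamma(\ell-\theta)+\sigma^2\theta=0$ along every subsequence for which $\theta$ is defined. Both terms are nonnegative, so $\theta=0$, and then $\gamma=0$. The latter is $(E)$. The former, since it holds along all such subsequences, gives
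\begin{equation}\label{notime}
\lim_{\eps\to0}\limsup_{N\to\infty}\nu_N(\{b<\eps\})=0 .
\end{equation}

\pf{Verification of $(T)$}
In view of \eqref{notime}, we need a converse to \eqref{green}, on average over the traps. The difficulty is that $Z$ might jump over them. There are three steps.

\medskip
\noindent{\bf Step 1.} We show that
\begin{equation}\label{single}
1/b(u)\le C|u|\qquad\text{for }u\ne0 .
\end{equation}
Let $U_s=\Phi_{s,m}(\Phi_s(0)+u)$ for $0\le s\le m$, so that $U_0-U_m=D_m(u)-D_m(0)$. The points $U_s$ and $U_{s+1}$ are the images under $\Phi_{s+1,m}$ of $h_{s+1}(\Phi_s(0)+u)$ and $h_{s+1}(\Phi_s(0))+u$. These two sites are independent of $\Phi_{s+1,m}$, and their difference is distributed as $\xi_u$. By Proposition~\ref{tail}, $\E|U_s-U_{s+1}|\le\Lambda b(u)$. Hence $b_m(u)\le\Lambda m\,b(u)$. Take $m=u^2$ and use \eqref{move}.

\medskip
\noindent{\bf Step 2.} For $z\in[N,2N]$ we have $k_t(N,z)=2\,\E_N(Z_t-z)_+\ge2\,\E_N(Z_t-2N)_+$. By \eqref{tanaka}, there is a $\beta>0$ such that, for large $N$ and all such $z$,
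\begin{equation}\label{local}
3\beta N\le\sum_yG(y)\,k_1(y,z).
\end{equation}
Fix a large $K$. Choose $m$ with $\P_u(\tau\le m)\ge3/4$ for all $|u|\le K$, and let $\eps_K=1/(4m)$. Suppose that $b(z)<\eps\le\eps_K$. We split the sum in \eqref{local} into four parts.

{\em The terms with $|y-z|>N/2$} contribute at most $N^2\kappa(N/2)=o(N)$.

{\em The terms with $|y-z|\le K$.} The paths from $y$ and $z$ coalesce by time $m$ with probability at least $3/4$. Those from $0$ and $z$ keep their distance until then with probability at least $1-m\,b(z)\ge3/4$. So $\P_y(Z_m=z)\ge1/2$. Thus, if $y\ne z$, each visit to $y$ is followed within $m$ steps by an entrance into $z$ with probability at least $1/2$. Each entrance is counted in this way at most $m$ times. There is at most one more entrance than there are exits, and the mean number of exits from $z$ up to time $t+m$ is at most $b(z)(G(z)+m)$. Hence $G(y)\le2m(2+b(z)G(z))$. Since $k_1(z,z)=b(z)$, these terms contribute at most $C_K(1+b(z)G(z))$.

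{\em The terms with $K<|y-z|\le N/2$ and $b(y)>b(z)$.} Here $b(y)\ge b(y-z)/2$ by \eqref{tri}. So $G(y)\le CN|y-z|$ by \eqref{green} and \eqref{single}. Use this bound at the exceptional point of Lemma~\ref{allbutone}. It follows that, for every $n$, the set of such $y$ within distance $n$ of $z$ has $G$-measure at most $CNn$, with $C$ independent of $K$. By \eqref{abel} these terms contribute at most $CN\bar\kappa(K)$, which is at most $\beta N$ if $K$ is large.

{\em The remaining terms} have $b(y)\le b(z)<\eps$, and so $1/b(z)\le2/b(y-z)$.

Dividing \eqref{local} by $b(z)$, we obtain, for all $N$ larger than a number depending only on $K$,
\[
\frac{\beta N}{b(z)}\le C_K\,G(z)+2\sum_{y:\ K<|y-z|\le N/2}G(y)\,\1\{b(y)<\eps\}\,\frac{\kappa(y-z)}{b(y-z)} .
\]
All the $y$ in this sum are nonzero. Let $H_N=\max_{n\le N}n^{-1}\sum_{u=1}^n1/b(u)$. Summing over $z$ and using \eqref{abel} once more,
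\begin{equation}\label{boot}
\frac\beta N\sum_{z=N}^{2N}\frac{\1\{b(z)<\eps\}}{b(z)}\le\big(C_K+4\bar\kappa(K)H_N\big)\,\nu_N(\{b<\eps\}).
\end{equation}

\medskip
\noindent{\bf Step 3.} Fix $K$ so large that also $4\bar\kappa(K)\le\beta/4$. Take $\eps=\eps_K$ in \eqref{boot}, use $\nu_N(\Z)\le1$, and add the terms with $b(z)\ge\eps_K$. This gives
\[
\sum_{z=N}^{2N}\frac1{b(z)}\le N\,(C+H_N/4)
\]
for large $N$, and so for all $N$ after enlarging $C$. Summing over $N=2^j\le n$, and using that $H$ is nondecreasing, we get $H_n\le2C+H_n/2$. Thus $H$ is bounded.

Now \eqref{boot} and \eqref{notime} show that $\lim_{\eps\to0}\limsup_N$ of the left side of \eqref{boot} is $0$. For each fixed $N$ that side vanishes for small $\eps$, so $\limsup_N$ may be replaced by $\sup_N$. Summing over $N=2^j\le n$ gives $(T)$. The proof of Theorem~\ref{main} is complete. $\square$

\subsection{Verification of the conditions in the examples}\label{ssec:ex}

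\begin{lemma}\label{easy}
Assume $(V)$.
\begin{itemize}
\item[(a)] If $h$ is a.s.\ nondecreasing, then $(J)$ holds. If moreover $b>0$ off the origin, then $(M)$ holds.
\item[(b)] If $c(z)\to0$ as $z\to\infty$, then $(T)$ and $(E)$ hold.
\item[(c)] If $f$ is weakly mixing, then $(E)$ holds.
\end{itemize}
\end{lemma}

\pf{Proof}
(a) If $f(x)>r$, then $f>r/2$ on $[x,x+r/2]$. If $f(x)<-r$, then $f<-r/2$ on $[x-r/2,x]$. Apply Markov's inequality to the number of $y\in[-r/2,3r/2]$ with $|f(y)|>r/2$. For $r\ge1$ it gives $J(r)\le6\,\P(|f(0)|>r/2)=o(r^{-2})$. Moreover, $Z$ is an integer-valued martingale of constant sign, so it is eventually constant. It can only settle at a zero of $b$.

(b) The $\xi_z^2$ are uniformly integrable and $\E\xi_z^2\to2\sigma^2$, so $\liminf_zb(z)>0$. Since $b(kz)\le k\,b(z)$, the function $b$ has no zero off the origin. Hence $\inf_{z\ne0}b(z)>0$, which gives $(T)$. Also $A_m(y)=m^{-1}\sum_{i<m}\E_yc(Z_i)\to0$ as $|y|\to\infty$, so $\mu_m(\{0\})=0$.

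(c) The joint process of $m$ independent copies of $f$ is ergodic, and so $\bar D_m=\E D_m(0)=0$. $\square$

\pf{Proof of Corollary~\ref{nearest}}
Here $h$ is nondecreasing and $|f(0)|={\rm dist}(0,\OO)$. The sum of $f^2$ over a gap of length $g\ge2$ is of order $g^3$, which gives the statement about the Palm measure. By Theorem~\ref{main}, $\sigma<\infty$ is necessary for convergence. Assume it. Given $\OO$, the mean displacements in each gap sum to zero, so $\E f(0)=0$ by stationarity. Thus $(V)$ and $(J)$ hold.

Given $\OO$ and all coins other than the one at $0$, in the event of a tie at $0$ the variable $f(0)$ is symmetric and nonzero, while $f(z)$ is determined for $z\ne0$. So $b(z)\ge\P(\text{there is a tie at }0)$. If even gaps occur, this probability is positive, and $(T)$ and $(M)$ follow. This proves (b). The process $f$ is a factor of the product of $\OO$ with i.i.d.\ coins, so it inherits mixing or weak mixing from $\OO$. Now (a) follows from Lemma~\ref{easy}.

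For (c), the sets with gaps in $\{1,3\}$ form a topologically mixing subshift of finite type. In the compact space of its stationary laws, the laws carried by a periodic orbit are dense, and so are the mixing laws \cite{sig1,sig2}. The weakly mixing laws form a $G_\delta$ set, being those whose product with themselves is ergodic. Each $b(z)$ is a continuous function of the law. So the set of laws for which $z\,b(z)<1$ for some $z\ge n$ is open, and it contains all the periodic laws. By Baire's theorem there is a weakly mixing law, other than that of $\OO=\Z$, with $z\,b(z)<1$ for infinitely many $z$. It violates $(T)$. $\square$

\pf{Proof of Corollary~\ref{crossing}}
(a) We have $|f(x)|>r$ exactly when $\zeta(x)$ exceeds the number of open sites in $[x-r,x+r]$. So, for large $r$,
\[
\P\Big(\max_{0\le x\le r}\zeta(x)>2r+1\Big)\le J(r)\le(r+1)\big(\P(\zeta(0)>pr)+e^{-r/C}\big).
\]
Since the $\zeta(x)$ are independent, $(J)$ is equivalent to $r^3\P(\zeta(0)>r)\to0$. Assume this. Then $f(0)$ is symmetric, nondegenerate and square integrable. As $f$ is a factor of an i.i.d.\ sequence, $c(z)\to0$, and Lemma~\ref{easy}(b) applies.

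For $(M)$, let $z>0$ and take $k$ with $\P(\zeta(0)=k)>0$. With positive probability, $\zeta(0)=\zeta(z)=k$ and the open sites of $[-z-k,z+k]$ are exactly $z+1,\dots,z+k$. Then $h(0)=h(z)=z+k$.

(b) Here $J(r)=1-(1-\P(|f(0)|>r))^{\lfloor r\rfloor+1}$, so $(J)$ is the stated tail condition. That condition implies finite variance. For centered steps, $c(z)=0$ when $z\ne0$. Finally, $Z$ is an irreducible random walk stopped at $0$, which gives $(M)$. $\square$

\begin{rmk}\label{indep}\rm
Each of the five conditions can fail while the other four hold.
\begin{itemize}
\item For $(V)$, take the nearest site network on an aperiodic stationary renewal set whose gap has tail asymptotic to $r^{-3}/\log r$. The variance is infinite, while the bound in the proof of Lemma~\ref{easy}(a) still gives $(J)$.
\item For $(J)$, take coalescing random walks with symmetric steps and $\P(|f(0)|>r)\sim r^{-3}$.
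\item For $(M)$, take $f(x)$ i.i.d.\ and uniform on $\{-1,1\}$.
\item For $(T)$, take the network of Corollary~\ref{nearest}(c). Weak mixing gives $b>0$ off the origin, so Lemma~\ref{easy} yields the other conditions.
\item For $(E)$, take the nearest site network on a uniform translate of $4\Z$. After one step all paths lie in the same class modulo $4$. With probability $1/4$ all of them then move by $+1$, and $\bar D_2=1$.
\end{itemize}
\end{rmk}

\begin{thebibliography}{99}

\bibitem{bmsv} S.~Belhaouari, T.~Mountford, R.~Sun and G.~Valle, Convergence results and sharp estimates for the voter model interfaces, {\em Electron. J. Probab.} {\bf 11} (2006), 768--801.

\bibitem{bil} P.~Billingsley, {\em Convergence of Probability Measures}, 2nd ed., Wiley, 1999.

\bibitem{clpz} G.~Chen, X.~Li, E.~B.~Procaccia and Y.~Zong, A Brownian web invariance principle: localized disturbance flows and Hastings--Levitov$(0)$, arXiv:2611.22175.

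\bibitem{cfd} C.~F.~Coletti, L.~R.~G.~Fontes and E.~S.~Dias, Scaling limit for a drainage network model, {\em J. Appl. Probab.} {\bf 46} (2009); arXiv:0809.3454.

\bibitem{cv} C.~Coletti and G.~Valle, Convergence to the Brownian web for a generalization of the drainage network model, {\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 50} (2014); arXiv:1109.3517.

\bibitem{finr} L.~R.~G.~Fontes, M.~Isopi, C.~M.~Newman and K.~Ravishankar, The Brownian web: characterization and convergence, {\em Ann. Probab.} {\bf 32} (2004), 2857--2883.

\bibitem{grs} S.~Gangopadhyay, R.~Roy and A.~Sarkar, Random oriented trees: a model of drainage networks, {\em Ann. Appl. Probab.} {\bf 14} (2004), 1242--1266.

\bibitem{nrs} C.~M.~Newman, K.~Ravishankar and R.~Sun, Convergence of coalescing nonsimple random walks to the Brownian web, {\em Electron. J. Probab.} {\bf 10} (2005), 21--60.

\bibitem{nt} J.~Norris and A.~Turner, Weak convergence of the localized disturbance flow to the coalescing Brownian flow, {\em Ann. Probab.} {\bf 43} (2015), 935--970.

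\bibitem{rs} K.~Ravishankar and K.~Saha, Convergence of a drainage network model with branching to the Brownian net, arXiv:2610.40555.

\bibitem{rss} R.~Roy, K.~Saha and A.~Sarkar, Hack's law in a drainage network model: a Brownian web approach, {\em Ann. Appl. Probab.} {\bf 26} (2016), 1807--1836.

\bibitem{rss2} R.~Roy, K.~Saha and A.~Sarkar, Scaling limit of a drainage network model on perturbed lattice, arXiv:2302.09489.

\bibitem{sss} E.~Schertzer, R.~Sun and J.~M.~Swart, The Brownian web, the Brownian net, and their universality, in {\em Advances in Disordered Systems, Random Processes and Some Applications}, Cambridge Univ. Press, 2017, 270--368.

\bibitem{sig1} K.~Sigmund, Generic properties of invariant measures for Axiom A diffeomorphisms, {\em Invent. Math.} {\bf 11} (1970), 99--109.

\bibitem{sig2} K.~Sigmund, On mixing measures for Axiom A diffeomorphisms, {\em Proc. Amer. Math. Soc.} {\bf 36} (1972), 497--504.

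\end{thebibliography}

\end{document}
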